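\documentclass[11pt,leqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\div}{\operatorname{div}}
\newcommand{\supp}{\operatorname{supp}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}

\title[Massive point vortices: a short proof]{A short proof of well-posedness for the vortex-wave system with gyroscopic effects}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an elementary proof of the theorems of Lacave and Miot on massive point vortices in a two-dimensional ideal fluid: existence up to the first collision, global existence for circulations of one sign, transport of the vorticity by the flow, and uniqueness when the initial vorticity is constant near the vortices.

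The main step is one integration by parts in time. It shows that a fluid particle needs a time at least of order $1/|\ln r|$ to pass from distance $2r$ to distance $r$ from a vortex. Particles therefore never reach the singularities, and the problem reduces to one about log-Lipschitz flows. We use no stream function, no renormalization theory and no energy estimate for the fluid velocity.
\end{abstract}

\maketitle

\section{Introduction}

This article concerns $N$ point particles, with positions $h_k(t)\in\R^2$, masses $m_k>0$ and circulations $\gamma_k$, in an ideal fluid with vorticity $\omega(t,x)$. The vorticity obeys
\begin{equation}\label{pde}
\begin{cases}
\partial_t\omega+\div(v\omega)=0,\\
\displaystyle v=u+\sum_{k=1}^N\gamma_kK(x-h_k),\qquad u=K*\omega,\qquad K(x)=\frac1{2\pi}\frac{x^\perp}{|x|^2},
\end{cases}
\end{equation}
where $x^\perp=(-x_2,x_1)$, and each particle is accelerated by a lift force:
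\begin{equation}\label{ode}
m_k\ddot h_k=\gamma_k\Big(\dot h_k-u(t,h_k)-\sum_{j\neq k}\gamma_jK(h_k-h_j)\Big)^\perp .
\end{equation}
The initial data are
\begin{equation}\label{data}
\begin{split}
&\omega(0)=\omega_0\in L^\infty(\R^2),\qquad \supp\omega_0\subset B(0,R_0),\\
&(h_k,\dot h_k)(0)=(h_{k,0},\ell_{k,0}),\qquad h_{j,0}\neq h_{k,0}\ \text{ for } j\neq k.
\end{split}
\end{equation}
A particle with $\gamma_k=0$ moves on a straight line and acts on nothing. We therefore assume $\gamma_k\neq0$, and return to vanishing circulations in Section~\ref{sec:more}.

These equations describe small rigid bodies of fixed mass; see Glass, Lacave and Sueur \cite{GLS} for one body and Glass and Sueur \cite{GS} for several. For $m_k=0$ they become the vortex-wave system of Marchioro and Pulvirenti \cite{MP91,MP94}. In that case, uniqueness for vorticities that are initially constant near the vortex was proposed in \cite{MP91}. It was proved by Starovoitov \cite{St} for Lipschitz data and by Lacave and Miot \cite{LM09} for bounded data. Meyer \cite{Me} has recently weakened constancy to flatness of order greater than two, again for a massless vortex.

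For positive masses, well-posedness is due to Lacave and Miot \cite{LM21}; see also the survey \cite{Mi18}. Theirs is the only proof of uniqueness that we know in this case. Our aim is to prove their three main theorems by a simpler argument.

\subsection*{Main results}

We keep the notion of solution used in \cite{LM21}.

\begin{definition}
Given continuous curves $h_k$, a \emph{weak solution of \eqref{pde}} on $[0,T]$ is a distributional solution
\[
\omega\in L^\infty([0,T],L^1\cap L^\infty(\R^2))\cap C([0,T],L^\infty(\R^2)\text{-}w^*).
\]
The pair $(\omega,\{h_k\})$ is a \emph{weak solution of \eqref{pde}--\eqref{ode}} if in addition the $h_k$ are $C^2$ and satisfy \eqref{ode} at every time. In particular they are distinct at every time.
\end{definition}

\begin{theorem}\label{thm:ex}
For any data \eqref{data} there are $T_*\in(0,+\infty]$ and a pair $(\omega,\{h_k\})$ with these data which is a weak solution of \eqref{pde}--\eqref{ode} on $[0,T]$ for every $T<T_*$. If $T_*$ is finite, then $\liminf_{t\to T_*}\min_{j\neq k}|h_j(t)-h_k(t)|=0$. If the $\gamma_k$ all have the same sign, then $T_*=+\infty$.
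\end{theorem}

The second theorem is about \eqref{pde} alone, with prescribed curves $h_k$.

\begin{definition}
A map $X:[0,T]\times\R^2\to\R^2$ is a \emph{regular Lagrangian flow} of $v$ if
\begin{itemize}
\item for almost every $x$, one has $X(t,x)=x+\int_0^tv(s,X(s,x))\,ds$ for all $t$;
\item $X(t,\cdot)_\#dx\leq L\,dx$ for some constant $L$ and all $t$.
\end{itemize}
Flows that agree for almost every $x$ are identified.
\end{definition}

\begin{theorem}\label{thm:flow}
Let $h_1,\dots,h_N\in W^{2,\infty}([0,T],\R^2)$ satisfy $|h_j-h_k|\geq\rho>0$ on $[0,T]$ for $j\neq k$. Let $\omega$ be a weak solution of \eqref{pde}, with $\omega_0$ as in \eqref{data}.
\begin{enumerate}
\item[(i)] The field $v$ has a unique regular Lagrangian flow $X$, and $\omega(t)=X(t,\cdot)_\#\omega_0$.
\item[(ii)] The support of $\omega(t)$ lies in a ball $B(0,R_T)$, where $R_T$ depends only on $T$, $R_0$, $\|\omega_0\|_{L^\infty}$, the $\|h_k\|_{L^\infty}$ and the circulations.
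\item[(iii)] The flow can be defined for every $x\notin\{h_k(0)\}_k$, and $X(t,\cdot)$ is then a measure-preserving homeomorphism from $\R^2\setminus\{h_k(0)\}_k$ onto $\R^2\setminus\{h_k(t)\}_k$. In particular $X(t,x)\neq h_k(t)$ for all $t$ and $k$.
\item[(iv)] Suppose that, for some $\delta_0>0$ and $\alpha_k\in\R$,
\begin{equation}\label{const}
\omega_0=\alpha_k\quad\text{on }B(h_k(0),\delta_0),\qquad k=1,\dots,N.
\end{equation}
Then $\omega(t)=\alpha_k$ on $B(h_k(t),\delta)$ for all $t$ and $k$. The radius $\delta>0$ depends only on $\delta_0$, $T$, $\rho$, $R_0$, $\|\omega_0\|_{L^\infty}$, the $\|h_k\|_{W^{2,\infty}}$ and the circulations.
\end{enumerate}
\end{theorem}

\begin{remark*}
In \cite{LM21} the dependence of $\delta$ on $\rho$ and on the circulations appears in the proof rather than in the statement. Dependence on $\rho$ is unavoidable, since balls carrying different values $\alpha_k$ must be disjoint.
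\end{remark*}

\begin{theorem}\label{thm:un}
If the data \eqref{data} satisfy \eqref{const}, then for every $T>0$ the system \eqref{pde}--\eqref{ode} has at most one weak solution on $[0,T]$ with these data.
\end{theorem}

Sections~\ref{sec:ex}, \ref{sec:flow} and \ref{sec:un} prove the three theorems in this order. Section~\ref{sec:more} contains some complements.

\medskip

The difficulty is to keep a fluid particle $\xi(t)$ away from a vortex $h(t)$. The difference $Y=\xi-h$ solves $\dot Y=\gamma K(Y)+b$ with a bounded drift $b$. For a massless vortex $|b|\leq C|Y||\ln|Y||$ when $Y$ is small, and this suffices. A massive vortex slips through the fluid, so $b$ is of order one. However, the scalar product of the equation with $\dot Y^\perp$ gives
\begin{equation}\label{idea}
\frac{d}{dt}\Big(\frac{\gamma}{2\pi}\ln|Y|+b\cdot Y^\perp\Big)=\dot b\cdot Y^\perp .
\end{equation}
When $|Y|$ is of size $r$, the correction $b\cdot Y^\perp$ is negligible, and the factor $Y$ on the right allows $\dot b$ to be as large as $|\ln r|/r$. Once the Biot--Savart kernel is cut off at the same scale $r$, this bound follows by taking absolute values under the integral sign.

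This estimate applies to every trajectory, in both directions of time, and we prove it before constructing any flow. As a result, the following four parts of the proof in \cite{LM21} are no longer needed:
\begin{itemize}
\item renormalization across the singularities \cite{LM09,Mi09} and Ambrosio's theory of flows \cite{Am};
\item the local energy built on the stream function, and Marchioro's estimate \cite{Ma} for the time derivative of that function;
\item the splitting of $\omega$ into $N+1$ parts, with its auxiliary flows, its second energy and the approximation theorem of \cite{CLMN};
\item the $L^2$ estimate of \cite{LM09} for the difference of two velocities.
\end{itemize}
We rely only on Gronwall's lemma and the theorems of Ascoli, Cauchy--Lipschitz, Liouville and Osgood.

Several ideas are borrowed. The quantity in \eqref{idea} is a linearized version of the local energy of \cite{LM21}, which has a forerunner in \cite{Ma}. It is also a first-order averaging correction, and averaging over the fast rotation is used in another form in \cite{Me}. Building a classical flow from a non-collision estimate, and seeking uniqueness in Lagrangian variables, follow the approach of \cite{MP91} to massless vortices. The comparison of flows in Section~\ref{sec:un} is the usual one for the Euler equations \cite{MP94}. Proposition~\ref{prop:transport} is a local form of a known fact about log-Lipschitz fields \cite{BC,AB}, which we prove by the standard duality method. For existence we use Tonelli's time delay and a variant of the particle energy of \cite{LM21}. Our contribution is the proof of Proposition~\ref{prop:cross} and the reduction of Theorems~\ref{thm:flow} and~\ref{thm:un} to it.

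\medskip
\noindent\textbf{Notations.} We write $\|f\|=\|f\|_{L^1}+\|f\|_{L^\infty}$ and $\lambda(r)=1+|\ln r|$. The letter $M$ denotes a bound for $\|\omega(t)\|$; by weak-$*$ continuity, a bound for almost every $t$ holds for every $t$. Positive constants $C$ and $c$ may depend on $M$, $N$ and the $\gamma_k$, and, where these occur, on $T$, $\rho$, the $m_k$ and the $\|h_k\|_{W^{2,\infty}}$. They never depend on the small parameters $r$ and $\eps$.

\section{Proof of Theorem~\ref{thm:ex}}\label{sec:ex}

\subsection{The truncated kernel}

Fix a smooth radial function $\chi$ with values in $[0,1]$, equal to $0$ on $B(0,1/2)$ and to $1$ outside $B(0,1)$. For $0<r\leq1$ put $K_r=\chi(\cdot/r)K$. This field is smooth and divergence free, it equals $K$ for $|x|\geq r$, and
\begin{equation}\label{Kr}
|K_r|\leq|K|,\qquad \|K-K_r\|_{L^1}\leq r,\qquad |\nabla K_r(x)|\leq\frac{C}{(r+|x|)^2}.
\end{equation}
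Splitting the integrals at $|x-y|=1$ gives
\begin{equation}\label{int}
\int|K(x-y)||f(y)|\,dy\leq\|f\|,\qquad \int\frac{|f(y)|\,dy}{(r+|x-y|)^2}\leq C\lambda(r)\|f\|.
\end{equation}

If $\omega$ is a weak solution of \eqref{pde}, then $v\omega$ is bounded in $L^1(\R^2)$ by \eqref{int}. Truncating and mollifying the test function, we obtain
\begin{equation}\label{weak}
\int\omega(t)\phi(t)\,dx-\int\omega(s)\phi(s)\,dx=\int_s^t\!\!\int\omega\,(\partial_\tau\phi+v\cdot\nabla\phi)\,dx\,d\tau
\end{equation}
for all $s<t$ and all $\phi\in C^1([s,t]\times\R^2)$ that are bounded with bounded derivatives.

\begin{proposition}\label{prop:u}
Let $t\mapsto\omega(t)$ be weak-$*$ continuous with $\|\omega(t)\|\leq M$. Set $u=K*\omega$ and $u_r=K_r*\omega$. Then $u$, $u_r$ and $\nabla u_r$ are continuous in $(t,x)$, and
\begin{equation}\label{ur}
|u|,|u_r|\leq M,\qquad |u-u_r|\leq Mr,\qquad |\nabla u_r|\leq C\lambda(r).
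\end{equation}
If $\omega$ is a weak solution of \eqref{pde}, then also
\begin{equation}\label{urt}
|u_r(t,x)-u_r(s,x)|\leq\frac Cr\,|t-s|.
\end{equation}
\end{proposition}

\begin{proof}
The bounds \eqref{ur} follow from \eqref{Kr} and \eqref{int}. Since $K_r$ and $\nabla K_r$ are continuous and vanish at infinity, $u_r$ and $\nabla u_r$ are continuous. So is $u$, the uniform limit of $u_r$.

For \eqref{urt}, use the components of $K_r(x-\cdot)$ as test functions in \eqref{weak}. The field $u$ contributes at most $C\lambda(r)\leq C/r$ to the inner integral. The $k$-th vortex contributes at most
\[
C\int\frac{dy}{(r+|x-y|)^2\,|y-h_k|}\leq 2C\int\frac{dz}{(r+|z|)^2\,|z|}=\frac{4\pi C}{r},
\]
as one sees by replacing both $|x-y|$ and $|y-h_k|$ by the smaller of the two.
\end{proof}

Choosing $r=|x-y|$ in \eqref{ur} gives the usual log-Lipschitz bound
\begin{equation}\label{LL}
|u(t,x)-u(t,y)|\leq C|x-y|\,\lambda(|x-y|)\qquad\text{for }0<|x-y|\leq1.
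\end{equation}

\subsection{Construction of a solution}\mbox{}

\medskip
\noindent\textbf{Step 1: truncated interaction between the particles.}
Fix $\sigma\in(0,1]$ and replace $K(h_k-h_j)$ by $K_\sigma(h_k-h_j)$ in \eqref{ode}. We show that the modified system has a global weak solution with $\|\omega(t)\|\leq M:=\|\omega_0\|$, for any $\omega_0\in L^1\cap L^\infty$ and any initial positions and velocities.

For $0<\eps\leq1$, put $\omega^\eps(t)=\omega_0$ for $t\leq0$. For $t\geq 0$ solve, with the given data,
\begin{gather*}
U^\eps(t)=K_\eps*\omega^\eps(t-\eps),\\
m_k\ddot h^\eps_k=\gamma_k\Big(\dot h_k^\eps-U^\eps(t,h_k^\eps)-\sum_{j\neq k}\gamma_jK_\sigma(h_k^\eps-h_j^\eps)\Big)^\perp,\\
\partial_t\omega^\eps+\div(v^\eps\omega^\eps)=0,\qquad v^\eps=U^\eps+\sum_k\gamma_kK_\eps(\cdot-h_k^\eps).
\end{gather*}
On each interval $[n\eps,(n+1)\eps]$ the field $U^\eps$ is already known, and it is continuous and globally Lipschitz in $x$. The Cauchy--Lipschitz theorem gives the $h_k^\eps$, and the method of characteristics then gives $\omega^\eps$. As $\div v^\eps=0$, we have $\|\omega^\eps(t)\|=M$ and $|U^\eps|\leq M$.

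It follows that $|\ddot h_k^\eps|\leq C_\sigma(1+|\dot h_k^\eps|)$, so the $h_k^\eps$ are bounded in $C^2([0,T])$ for each $T$. Moreover $\|v^\eps\omega^\eps(t)\|_{L^1}\leq C$ by \eqref{int}, so the functions $t\mapsto\int\phi\,\omega^\eps(t)$ are uniformly Lipschitz for each $\phi\in C_c^1$. By Ascoli's theorem, along a sequence $\eps\to0$ and locally uniformly in time,
\[
(h_k^\eps,\dot h_k^\eps)\to(h_k,\dot h_k),\qquad \omega^\eps(t)\to\omega(t)\ \text{ weak-$*$ in }L^\infty,
\]
where $\omega$ is weak-$*$ continuous and $\|\omega(t)\|\leq M$.

If $x_\eps\to x$, then $K_\eps(x_\eps-\cdot)\to K(x-\cdot)$ strongly in $L^1+L^3$, while $\omega^\eps(t-\eps)\to\omega(t)$ weak-$*$ in $L^\infty$ and weakly in $L^{3/2}$. Hence $U^\eps(t,x_\eps)\to u(t,x)$. By dominated convergence we can pass to the limit in the integrated equations for the $h_k^\eps$. The limiting right-hand sides are continuous, so $h_k\in C^2$. We also get $v^\eps\to v$ in $L^1_{\rm loc}([0,\infty)\times\R^2)$, so $\omega$ solves \eqref{pde}.

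\medskip
\noindent\textbf{Step 2: continuation up to a collision.}
If $N=1$, Step 1 proves the theorem. Otherwise let $g(t)=\min_{j\neq k}|h_j(t)-h_k(t)|$ and $\sigma_n=2^{-n}\min(1,g(0))$. Follow a solution from Step 1 with $\sigma=\sigma_1$ until the first time $T_1$ at which $g=\sigma_1$. Restart with $\sigma=\sigma_2$ until the first time $T_2$ at which $g=\sigma_2$, and so on. Set $T_*=\sup T_n$, with $T_*=+\infty$ if some threshold is never reached.

The truncation is never active, so this gives a weak solution of \eqref{pde}--\eqref{ode} on $[0,T_*)$ with $\|\omega(t)\|\leq M$. If $T_*$ is finite, then $g(T_n)\to0$.

\medskip
\noindent\textbf{Step 3: circulations of one sign.}
In this case every term of
\[
E=\sum_km_k|\dot h_k|^2+\sum_{j\neq k}\frac{\gamma_j\gamma_k}{2\pi}\big(|h_j-h_k|-\ln|h_j-h_k|\big)
\]
is nonnegative; the second sum is over ordered pairs. In $\dot E$, the interaction terms of \eqref{ode} cancel the derivatives of the logarithms. What remains is
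\[
\dot E=-2\sum_k\gamma_k\,\dot h_k\cdot u(t,h_k)^\perp+\sum_{j\neq k}\frac{\gamma_j\gamma_k}{2\pi}\frac d{dt}|h_j-h_k|\leq C\sum_k|\dot h_k|\leq C(1+E),
\]
with $C$ depending only on $M$, the masses and the circulations. Thus $E$ is bounded on bounded time intervals. This excludes $g(T_n)\to0$ in finite time, so $T_*=+\infty$.\qed

\section{Proof of Theorem~\ref{thm:flow}}\label{sec:flow}

Throughout this section $\omega$ and the $h_k$ are as in Theorem~\ref{thm:flow}, and $M=\sup_t\|\omega(t)\|$.

\subsection{Fluid trajectories near a vortex}

By a \emph{trajectory} we mean a $C^1$ solution of $\dot\xi=v(t,\xi)$, defined on a subinterval of $[0,T]$ on which it meets none of the $h_k$.

\begin{proposition}\label{prop:cross}
There are constants $r_*\in(0,1]$ and $c>0$ with the following property. Let $r\leq r_*$, and let $\xi$ be a trajectory with $r\leq|\xi-h_k|\leq2r$ on $[t_1,t_2]$. If $|\xi-h_k|$ equals $r$ at one endpoint and $2r$ at the other, then
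\[
t_2-t_1\geq\frac{c}{\lambda(r)}.
\]
\end{proposition}

\begin{proof}
Take $r\leq\min(1,\rho/4)$, so that $|\xi-h_j|\geq\rho/2$ for $j\neq k$. The difference $Y=\xi-h_k$ satisfies
\begin{equation}\label{Y}
\dot Y=\gamma_kK(Y)+b+q,
\end{equation}
where
\[
b=u_r(t,\xi)+\sum_{j\neq k}\gamma_jK(\xi-h_j)-\dot h_k,\qquad q=(u-u_r)(t,\xi).
\]
We have $|\dot\xi|+|\dot Y|\leq C/r$. By Proposition~\ref{prop:u}, $b$ is therefore Lipschitz, and
\[
|b|\leq C,\qquad|\dot b|\leq C\lambda(r)/r,\qquad|q|\leq Cr .
\]
Take the scalar product of \eqref{Y} with $\dot Y^\perp$. The left-hand side vanishes, and $K(Y)\cdot\dot Y^\perp=\frac1{2\pi}\frac d{dt}\ln|Y|$. Hence, for almost every $t$,
\begin{equation}\label{key}
\frac d{dt}\Big(\frac{\gamma_k}{2\pi}\ln|Y|+b\cdot Y^\perp\Big)=\dot b\cdot Y^\perp-q\cdot\dot Y^\perp .
\end{equation}
The right-hand side is at most $C\lambda(r)$ in absolute value. Integration over $[t_1,t_2]$ gives
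\[
\frac{|\gamma_k|}{2\pi}\ln2\leq Cr+C\lambda(r)(t_2-t_1).
\]
It remains to choose $r_*$ so small that $Cr_*$ is at most half of the left-hand side for every $k$.
\end{proof}

\begin{corollary}\label{cor:away}
For every $a>0$ there is $\delta(a)\in(0,\min(a,1))$, depending only on $a$, $T$, $r_*$ and $c$, with the following property. If a trajectory satisfies $|\xi-h_k|\geq a$ at one time, then $|\xi-h_k|>\delta(a)$ on its whole interval of definition.
\end{corollary}

\begin{proof}
Let $r_i=2^{-i}\min(a,r_*)$. Suppose that $|\xi-h_k|\leq r_n$ at some earlier or later time. In between, $\xi-h_k$ crosses each of the disjoint annuli $\{r_i<|y|<2r_i\}$, $1\leq i\leq n$. Proposition~\ref{prop:cross} gives
\[
T\geq\sum_{i=1}^n\frac c{\lambda(r_i)}=\sum_{i=1}^n\frac c{\lambda(r_0)+i\ln2}.
\]
The series diverges, so this fails for some $n\geq 1$. Take $\delta(a)=r_n$.
\end{proof}

\subsection{Transport by a truncated field}

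For $0<\delta\leq1$ set
\[
V^\delta=u+\sum_k\gamma_kK_\delta(\cdot-h_k).
\]
This field is bounded and continuous, and it satisfies a bound of the form \eqref{LL}. By Osgood's theorem, such a field has exactly one integral curve $t\mapsto Z^\delta_{t,s}(x)$ passing through $x$ at time $s$, and $Z^\delta_{t,s}(x)$ is continuous in $(t,s,x)$. In particular $Z^\delta_{t,s}$ is a homeomorphism of $\R^2$ with inverse $Z^\delta_{s,t}$.

\begin{proposition}\label{prop:transport}
The maps $Z^\delta_{t,s}$ preserve Lebesgue measure. Let $O\subset\R^2$ be open, put $O_t=Z^\delta_{t,0}(O)$, and suppose that for every $t$
\begin{equation}\label{hyp}
\div\big((v-V^\delta)\,\omega\big)(t)=0\quad\text{in }\mathcal D'(O_t).
\end{equation}
Then, for every $t$, we have $\omega(t)\circ Z^\delta_{t,0}=\omega_0$ almost everywhere in $O$.
\end{proposition}

\begin{proof}
We drop the index $\delta$. Let $V_r$ be the field obtained from $V$ by replacing $u$ with $u_r$. Its flow $\Phi^r_{t,s}$ is $C^1$ and preserves measure, by Liouville's theorem. By \eqref{ur}, $|V-V_r|\leq Mr$ and $|\nabla V_r|\leq\Lambda\lambda(r)$, where $\Lambda$ depends on $\delta$ but not on $r$. For $|t-s|\leq1/(2\Lambda)$, Gronwall's lemma yields
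\[
|\nabla\Phi^r_{t,s}|\leq e^{\lambda(r)/2}\leq2r^{-1/2},\qquad|\Phi^r_{t,s}-Z_{t,s}|\leq2MT\,r^{1/2}.
\]
Letting $r\to0$ shows that $Z_{t,s}$ preserves measure for such $s$ and $t$.

Now let $s<t\leq s+1/(2\Lambda)$ and $\phi\in C^1_c(O_s)$. The function $\phi_r(\tau)=\phi\circ\Phi^r_{s,\tau}$ solves $\partial_\tau\phi_r+V_r\cdot\nabla\phi_r=0$. Since $\Phi^r\to Z$ uniformly, $\phi_r(\tau)$ has compact support in $O_\tau$ for all $\tau\in[s,t]$ once $r$ is small. By \eqref{hyp} we may then replace $v$ by $V$ in \eqref{weak}, and we find
\[
\int\omega(t)\,\phi\circ\Phi^r_{s,t}-\int\omega(s)\,\phi=\int_s^t\!\!\int\omega\,(V-V_r)\cdot\nabla\phi_r .
\]
The right-hand side is bounded by a constant times $r\cdot r^{-1/2}$. In the limit $r\to0$ we obtain $\omega(t)\circ Z_{t,s}=\omega(s)$ almost everywhere in $O_s$. Both assertions now follow by composing finitely many time steps.
\end{proof}

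\subsection{End of the proof}

Put $d(t,x)=\min_k|x-h_k(t)|$, so that $v=V^\delta$ where $d\geq\delta$. Suppose that $d(s,x)>a$, and let $\delta=\delta(a)$. Starting from $x$ at time $s$, in either direction of time, the equations $\dot\xi=v(t,\xi)$ and $\dot\xi=V^\delta(t,\xi)$ coincide until $d(t,\xi(t))$ first equals $\delta$. By Corollary~\ref{cor:away} this never happens. Hence $t\mapsto Z^\delta_{t,s}(x)$ is a trajectory on all of $[0,T]$, and it is the only absolutely continuous integral curve of $v$ through $(s,x)$.

Since $a$ is arbitrary, every point $(s,x)$ with $d(s,x)>0$ lies on exactly one trajectory defined on $[0,T]$. Let $X(\cdot,x)$ be the one through $(0,x)$. Then $X(t,\cdot)$ is a bijection from $\R^2\setminus\{h_k(0)\}_k$ onto $\R^2\setminus\{h_k(t)\}_k$. On each open set $O=\{x:d(0,x)>a\}$ it agrees with the measure-preserving homeomorphism $Z^{\delta(a)}_{t,0}$. This proves (iii), and shows that $X$ is the unique regular Lagrangian flow.

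For this choice of $O$ we have $v=V^{\delta(a)}$ on $O_t$, so Proposition~\ref{prop:transport} applies. Letting $a\to0$, we get for every $t$
\begin{equation}\label{transp}
\omega(t,X(t,x))=\omega_0(x)\quad\text{for almost every }x .
\end{equation}
This proves (i). It also gives $M=\|\omega_0\|\leq(1+\pi R_0^2)\|\omega_0\|_{L^\infty}$, so all our constants have the dependence stated in the theorem.

Let $R=1+R_0+\max_k\|h_k\|_{L^\infty}$. Outside $B(0,R)$ we have $|v|\leq M+\sum_k|\gamma_k|$. Thus (ii) holds with $R_T=R+T(M+\sum_k|\gamma_k|)+1$.

Finally, almost every $y\in B(h_k(t),\delta(\delta_0))$ has the form $y=X(t,x)$ with $x$ satisfying \eqref{transp}. Corollary~\ref{cor:away} forces $|x-h_k(0)|<\delta_0$. Under \eqref{const} it follows that $\omega(t,y)=\alpha_k$, which is (iv).\qed

\section{Proof of Theorem~\ref{thm:un}}\label{sec:un}

Let $(\omega,\{h_k\})$ and $(\tilde\omega,\{\tilde h_k\})$ be two weak solutions on $[0,T]$ with the same data. In each of them the vortices are $C^2$ curves that stay at mutual distance at least some $\rho>0$. Theorem~\ref{thm:flow}(iv) therefore holds for both, with a common radius $\delta\leq\min(1,\rho)$. In this section constants may depend on $\delta$.

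\medskip
\noindent\textbf{Step 1: removing the singularities.}
Since $K-K_\delta$ vanishes outside $B(0,\delta)$,
\[
(v-V^\delta)\,\omega=\sum_k\gamma_k\alpha_k\,(K-K_\delta)(\cdot-h_k),
\]
and this field is divergence free on $\R^2$. Proposition~\ref{prop:transport} with $O=\R^2$ gives $\omega(t)\circ Z_t=\omega_0$, where $Z_t=Z^\delta_{t,0}$. Moreover
\begin{equation}\label{reg}
\begin{split}
\partial_tZ_t&=u(t,Z_t)+\sum_k\gamma_kK_\delta(Z_t-h_k),\\
m_k\ddot h_k&=\gamma_k\Big(\dot h_k-u(t,h_k)-\sum_{j\neq k}\gamma_jK_\delta(h_k-h_j)\Big)^\perp,
\end{split}
\end{equation}
because $\delta\leq\rho$. The same holds for the second solution, with a flow $\tilde Z_t$.

\medskip
\noindent\textbf{Step 2: comparing the flows.}
The function
\[
D(t)=\sup_{y\in\R^2}|Z_t(y)-\tilde Z_t(y)|+\sum_k\big(|h_k-\tilde h_k|+|\dot h_k-\dot{\tilde h}_k|\big)(t)
\]
is finite and continuous, and $D(0)=0$. Suppose that $D(t)\leq r\leq1$ and $|x-\tilde x|\leq r$. The segment from $x-Z_t(y)$ to $\tilde x-\tilde Z_t(y)$ has length at most $2r$, so each of its points $z$ satisfies $3(r+|z|)\geq r+|x-Z_t(y)|$. By \eqref{ur}, \eqref{Kr} and \eqref{int}, and because the flows preserve measure,
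\begin{align*}
|u(t,x)-\tilde u(t,\tilde x)|&\leq2Mr+\int\big|K_r(x-Z_t(y))-K_r(\tilde x-\tilde Z_t(y))\big|\,|\omega_0(y)|\,dy\\
&\leq2Mr+Cr\int\frac{|\omega(t,y)|\,dy}{(r+|x-y|)^2}\leq Cr\lambda(r).
\end{align*}
All the other terms in \eqref{reg} are globally Lipschitz functions of the unknowns. Subtracting the two systems, we obtain
\[
D(t)-D(s)\leq Cr\lambda(r)\,(t-s)\qquad\text{whenever }D\leq r\text{ on }[s,t].
\]

If $D$ were not identically zero, then for all large $n$ there would be a first time $t_n\in(0,T]$ at which $D=2^{-n}$. The last inequality would give $t_n-t_{n+1}\geq c/\lambda(2^{-n})$, and the sum of these lower bounds diverges. Hence $D\equiv0$. Thus $h_k=\tilde h_k$ and $Z_t=\tilde Z_t$, and consequently $\omega=\tilde\omega$.\qed

\section{Some complements}\label{sec:more}

\subsection{Vanishing circulations}

The setting of \cite{LM21} formally allows $\gamma_k=0$. In \eqref{pde}--\eqref{ode} such a particle is given by $h_k(t)=h_{k,0}+t\ell_{k,0}$ and does not enter the other equations. Existence and uniqueness follow by deleting it, collisions with it being ignored.

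In Theorem~\ref{thm:flow}, assertions (i) and (ii) are likewise unaffected, and (iii) and (iv) hold for the vortices with nonzero circulation. It also remains true, as stated in \cite{LM21}, that almost every trajectory avoids a curve $h_k$ with $\gamma_k=0$. This follows from the covering argument of \cite{CLMN}. The trajectories that start at distance more than $a$ from the vortices with nonzero circulation have uniformly bounded speed. If one of them meets $h_k$, then it is within $C_a/n$ of $h_k$ at one of the times $iT/n$, $1\leq i\leq n$. The starting points of such trajectories therefore have measure at most $\pi C_a^2/n$. Now let $n\to\infty$, and then $a\to0$.

Assertion (iv) is false for an index with $\gamma_k=0$. A counterexample is the stationary patch $\omega=\mathbf 1_{B(0,1)}$ with $N=1$, $\gamma_1=0$, $h_1(t)=(t,0)$ and $T=2$. So the assumption $\gamma_k\neq0$, which the proof in \cite{LM21} also uses, is necessary there.

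\subsection{A linear bound for the radius}

The proof in \cite{LM21} gives a radius $\delta$ proportional to $\delta_0$ when $\delta_0$ is small. The theorems do not need this, but it also follows from \eqref{key}.

In the definition of $b$, evaluate $u_r$ at the midpoint $p=(\xi+h_k)/2$ instead of at $\xi$. Then \eqref{Y} and \eqref{key} hold with $q=u(t,\xi)-u_r(t,p)$. Let $A$ be the Jacobian matrix of $u_r$ at $(t,p)$. Since $|\nabla^2u_r|\leq M\|\nabla^2K_r\|_{L^1}\leq C/r$, Proposition~\ref{prop:u} gives
\[
|q-\tfrac12AY|\leq Cr,\qquad|\dot b-\tfrac12A\dot Y|\leq C/r .
\]
Up to a bounded error, the right-hand side of \eqref{key} is therefore
\[
\tfrac12\big(\det(Y,A\dot Y)+\det(AY,\dot Y)\big)=\tfrac12(\operatorname{tr}A)\det(Y,\dot Y)=0 .
\]
Each crossing in Proposition~\ref{prop:cross} thus takes a time at least $c$. In Corollary~\ref{cor:away} one can then take $\delta(a)=2^{-n}\min(a,r_*)$ for any fixed integer $n>T/c$.

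\subsection{Less regular vortex paths}

Theorem~\ref{thm:flow} remains true with $C^{1,1/2}$ in place of $W^{2,\infty}$. Indeed, the bound on $\ddot h_k$ was used only to estimate $\dot b$. Extend $\dot h_k$ by $\dot h_k(T)$ beyond $T$, and in the definition of $b$ replace $\dot h_k(t)$ by its mean over $[t,t+r^2]$. This mean differs from $\dot h_k(t)$ by at most $Cr$, and we include the difference in $q$. The derivative of the mean is bounded by $C/r$. The bounds on $b$, $\dot b$ and $q$ are unchanged, and so is the rest of the proof.

\end{document}
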